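\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\ensuremath{\varepsilon}}
\newcommand{\et}{\ensuremath{\varepsilon\tau}}
\newcommand{\lif}{\rightarrow}
\newcommand{\Lo}{\mathbf{L}}
\newcommand{\IL}{\mathbf{H}}
\newcommand{\CL}{\mathbf{C}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\Taut}{\mathrm{Taut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The Extended First Epsilon Theorem]{The Extended First Epsilon
Theorem in Intermediate Logics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The \et-calculus of an intermediate propositional logic is obtained
  by adding \eps- and $\tau$-terms together with their critical
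  formulas. Baaz and Zach showed that the extended first \eps-theorem
  holds for this calculus exactly when the base logic is a
  finite-valued G\"odel logic. Their proof removes critical formulas in
  stages, by a refinement of the Hilbert-Bernays procedure. This paper
  gives a short, self-contained proof of the same characterization. In
  a prime theory of a finite-valued G\"odel logic, every formula has a
  greatest and a least instance. Evaluating \eps- and $\tau$-terms
  accordingly verifies all critical formulas at once, and Lindenbaum's
  lemma then supplies the Herbrand disjunction. Elimination sets,
  ranks, and degrees are not needed.
\end{abstract}

\maketitle

\section{Introduction}

In Hilbert's \eps-calculus, terms do the work of quantifiers. The term
$\eps_x A(x)$ serves as a witness for $\exists x\,A(x)$, and the only
axioms governing it are the critical formulas $A(t) \lif A(\eps_x
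A(x))$. According to the extended first \eps-theorem, these axioms can
be dispensed with at the price of a disjunction: if $D(\vec e)$ follows
from critical formulas, where $\vec e$ displays all its \eps-terms,
then some \emph{Herbrand disjunction} $D(\vec t_1) \lor \dots \lor
D(\vec t_k)$ without \eps-terms is a tautology.\footnote{The theorem is
due to \citet{HB1939}. For later proofs in classical logic, see
\citet{MoserZach2006} and \citet{Hetzl2023}.}

\citet{BaazZach2022} asked what becomes of this theorem when classical
logic is replaced by an intermediate logic. Universal quantifiers then
need their own terms $\tau_x A(x)$, with critical formulas $A(\tau_x
A(x)) \lif A(t)$. The answer depends on the formulas
\begin{equation*}
  (X_1 \lif X_2) \lor (X_2 \lif X_3) \lor \dots \lor (X_m \lif X_{m+1}).
  \tag{$B_m$}
\end{equation*}

\begin{thm}[Baaz and Zach]\label{thm:main}
  For an intermediate propositional logic~$\Lo$, the following are
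  equivalent:
  \begin{enumerate}
    \item $\Lo$ has the extended first \et-theorem.
    \item $B_m \in \Lo$ for some $m \ge 2$.
    \item $\Lo$ is the $n$-valued G\"odel logic $\LC_n$ for some
    $n \ge 2$.
  \end{enumerate}
\end{thm}

The hard part is the implication from (2) to~(1), which takes up
Sections 7--9 of their paper.\footnote{Numbered references to
\citet{BaazZach2022} follow the arXiv version. We know of no other
proof of the characterization; the recent overview by
\citet{BaazGamsakhurdia2026} also refers to this one.} They split the
critical formulas of a term~$e$ into two kinds, according to whether
$e$ occurs in the witness term~$t$, and construct an ``elimination
set'' for each kind by a separate argument. Replacing one term can
damage the critical formulas of others and create new ones. So the
eliminations have to be scheduled by rank and degree, and the
replacement lemmas of Hilbert and Bernays are needed to show that the
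process is correct and terminates.

Our proof treats all \et-terms simultaneously. By Lindenbaum's lemma,
$D$ has a Herbrand disjunction as soon as every prime theory contains
an \et-free instance of~$D$. A prime theory orders formulas by
implication, and $B_m$ guarantees that every nonempty set of formulas
has a greatest and a least member in this order. We can therefore
evaluate $\eps_x A(x)$ as an \et-free term at which $A$ is greatest,
and $\tau_x A(x)$ as one at which it is least. This turns every
critical formula into a member of the theory, and $D(\vec e)$ into the
required instance.

The tools are familiar. The evaluation is a term-model version of the
choice function semantics of \citet{Asser1957} and
\citet{Leisenring1969}; see \citet{Zach2017} for an exposition. That
the classical \eps-theorems have non-finitary proofs has long been
known (see, e.g., \citealt{Rasiowa1956}). Heyting-valued
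interpretations of \eps{} and $\tau$ were studied by
\citet{DeVidi1995}, and semantic proofs of Herbrand theorems for
many-valued logics can be found in \citet{BaazPreiningZach2007} and
\citet{CDM2019}. Our contribution is the observation that, once one
works in a prime theory, $B_m$ directly provides what such an argument
needs, so that the whole of Theorem~\ref{thm:main} can be proved from
first principles in a few short steps.

After fixing notation (Section~\ref{sec:prelims}), we prove two lemmas
on prime theories in Section~\ref{sec:prime}. In
Section~\ref{sec:negative} we show that (1) implies~(2), by a condensed
form of the argument of Baaz and Zach, and that (2) implies~(3), for
which they rely on results of \citet{Hosoi1966,Hosoi1967}. That (3)
implies~(2) is immediate from the definition of~$\LC_n$.
Section~\ref{sec:positive} contains the new proof that (2) implies~(1).
Unlike the original, it does not describe a transformation of proofs.
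Section~\ref{sec:herbrand}, which is not needed for
Theorem~\ref{thm:main}, shows that the Herbrand terms are nevertheless
independent of the propositional part of the given proof, and that
prime theories also yield explicit elimination sets.

\section{Preliminaries}\label{sec:prelims}

We use the calculi of \citet{BaazZach2022}. The connectives are
$\land$, $\lor$, $\lif$, and~$\bot$; there are no quantifiers and no
identity axioms. The language has infinitely many individual and
propositional variables, as well as function and predicate symbols,
including a one-place function symbol~$f$ and a one-place predicate
symbol~$P$. Terms and formulas, together called \emph{expressions}, are
formed as usual, with the additional clause that $\eps_x A(x)$ and
$\tau_x A(x)$ are terms in which $x$ is bound. Expressions that differ
only in the names of bound variables are identified. We write $E[t/x]$,
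or just $E(t)$, for substitution without capture. An expression is
\emph{\et-free} if it contains neither operator, and $T$ is the set of
all \et-free terms.

\begin{defn}
  An \emph{intermediate logic} is a set $\Lo$ of propositional formulas
  which lies between intuitionistic logic~$\IL$ and classical
  logic~$\CL$ and is closed under modus ponens and substitution. For
  $n \ge 2$, $\LC_n$ is the least intermediate logic containing $(X_1
  \lif X_2) \lor (X_2 \lif X_1)$ and~$B_n$.
\end{defn}

\begin{defn}
  We write $\Gamma \vdash_\Lo A$ if $A$ can be obtained by modus ponens
  from members of~$\Gamma$ and substitution instances of members
  of~$\Lo$. The \emph{critical formulas} are the formulas
  \[
    A(t) \lif A(\eps_x A(x)) \qquad\text{and}\qquad
    A(\tau_x A(x)) \lif A(t),
  \]
  where $A(x)$ and $t$ may themselves contain \eps{} and~$\tau$. We
  write $\Lo\et \vdash A$ if $\Delta \vdash_\Lo A$ for some
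  set~$\Delta$ of critical formulas.
\end{defn}

\begin{defn}
  $\Lo$ has the \emph{extended first \et-theorem} if the following
  holds for every \et-free formula $D(\vec x)$ and every tuple $\vec e$
  of \eps- or $\tau$-terms: if $\Lo\et \vdash D(\vec e)$, then
  \[
    \vdash_\Lo D(\vec t_1) \lor \dots \lor D(\vec t_k)
  \]
  for some tuples $\vec t_1$, \dots, $\vec t_k$ of terms
  in~$T$.\footnote{Every formula can be written as $D(\vec e)$ with
  $D(\vec x)$ \et-free. This requirement on~$D$ is explicit in
  \citet[Proposition~9.2]{BaazZach2022}. Without it, $P(x) \lif
  P(\eps_y P(y))$ would be a counterexample even for~$\CL$.}
\end{defn}

Throughout, $\Lo$ is an intermediate logic. We need two routine
properties of~$\vdash_\Lo$.

\begin{lem}\label{lem:basic}\leavevmode
  \begin{enumerate}
    \item If $\Gamma, A \vdash_\Lo C$ and $\Gamma, B \vdash_\Lo C'$,
    then $\Gamma, A \lor B \vdash_\Lo C \lor C'$.
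    \item If $h$ maps formulas to formulas, fixes $\bot$, and commutes
    with $\land$, $\lor$, and $\lif$, then $\Gamma \vdash_\Lo A$
    implies $h(\Gamma) \vdash_\Lo h(A)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) follows from the deduction theorem and the axioms of $\IL$
  for~$\lor$. For~(2), apply $h$ to each line of the derivation.
\end{proof}

For propositional~$A$, $\vdash_\Lo A$ is equivalent to $A \in \Lo$:
replace all atomic formulas other than propositional variables in a
derivation by~$\bot$.

\section{Prime Theories and $B_m$}\label{sec:prime}

\begin{defn}
  A \emph{prime theory} of $\Lo$ is a set $\Gamma$ of formulas which is
  closed under~$\vdash_\Lo$, does not contain~$\bot$, and contains $A$
  or $B$ whenever it contains $A \lor B$. Given~$\Gamma$, we write $A
  \le B$ for $(A \lif B) \in \Gamma$.
\end{defn}

The relation $\le$ is reflexive and transitive. Note that a prime
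theory is not required to contain the critical formulas. Our first
lemma is the usual Lindenbaum lemma, stated contrapositively.

\begin{lem}\label{lem:lindenbaum}
  If a nonempty set $S$ of formulas meets every prime theory of~$\Lo$,
  then $\vdash_\Lo C$ for some finite disjunction $C$ of members
  of~$S$.
\end{lem}

\begin{proof}
  Otherwise, since derivations are finite, Zorn's lemma gives a maximal
  set~$\Gamma$ from which no such disjunction is derivable. It is
  disjoint from~$S$, omits~$\bot$, and by maximality is closed
  under~$\vdash_\Lo$. If $A, B \notin \Gamma$, then $\Gamma, A
  \vdash_\Lo C$ and $\Gamma, B \vdash_\Lo C'$ for disjunctions $C$,
  $C'$ of members of~$S$, and so $A \lor B \notin \Gamma$ by
  Lemma~\ref{lem:basic}(1). Thus $\Gamma$ is a prime theory which
  misses~$S$, a contradiction.
\end{proof}

\begin{lem}\label{lem:extrema}
  Suppose $B_m \in \Lo$ and $\Gamma$ is a prime theory of~$\Lo$.
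  \begin{enumerate}
    \item There are no formulas with $A_1 \not\le A_2 \not\le \dots
    \not\le A_{m+1}$.
    \item Every nonempty set $S$ of formulas has a least and a greatest
    member, i.e., members $A^-$ and $A^+$ with $A^- \le A \le A^+$ for
    all $A \in S$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) $\Gamma$ contains $\bigvee_{i=1}^m (A_i \lif A_{i+1})$, and hence
  one of its disjuncts.

  (2) If $S$ has no least member, then for each $A_i \in S$ there is an
  $A_{i+1} \in S$ with $A_i \not\le A_{i+1}$. Starting from any $A_1
  \in S$, we obtain a sequence excluded by~(1). If $S$ has no greatest
  member, we build such a sequence backwards from~$A_{m+1}$.
\end{proof}

\section{Only $\LC_n$ Can Have the Extended First \et-Theorem}
\label{sec:negative}

The necessity of $B_m$ can be read off from a single critical formula,
the one used by \citet[Theorem~6.2]{BaazZach2022}.

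\begin{thm}\label{thm:negative}
  If $\Lo$ has the extended first \et-theorem, then $B_m \in \Lo$ for
  some $m \ge 2$.
\end{thm}

\begin{proof}
  Let $D(x)$ be $P(f(x)) \lif P(x)$. Since $D(\eps_x P(x))$ is a
  critical formula, there are $t_1, \dots, t_k \in T$ with
  \[
    \vdash_\Lo \bigvee_{i=1}^k (P(f(t_i)) \lif P(t_i)).
  \]
  Let $|t|$ be the number of occurrences of $f$ in~$t$, and take $m \ge
  2$ greater than every~$|t_i|$. Replace each atomic formula $P(t)$ by
  the propositional variable~$X_{|t|}$. By Lemma~\ref{lem:basic}(2) the
  result is provable, and each of its disjuncts occurs in $(X_m \lif
  X_{m-1}) \lor \dots \lor (X_1 \lif X_0)$. So the latter formula,
  which is $B_m$ with its variables renamed, is in~$\Lo$.
\end{proof}

The logics containing some $B_m$ are known from
\citet{Hosoi1966,Hosoi1967}. We include a direct proof, along the lines
of the algebraic treatment of G\"odel logics by \citet{Horn1969} and
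\citet{DunnMeyer1971}.

For $n \ge 2$, let $V_n = \{1, \dots, n\}$ carry the G\"odel truth
functions: $\bot$ is~$1$, $\land$ is minimum, $\lor$ is maximum, and $a
\lif b$ is $n$ if $a \le b$ and $b$ otherwise. Let $\Taut_n$ be the set
of propositional formulas which always take the value~$n$. Since $V_n$
is a linearly ordered Heyting algebra with $n$ elements, $\LC_n
\subseteq \Taut_n$. If $2 \le k \le n$, then $V_k$ is isomorphic to the
subalgebra $\{1, \dots, k-1, n\}$ of~$V_n$, so $\Taut_n \subseteq
\Taut_k$.

\begin{prop}\label{prop:goedel}
  If $B_m \in \Lo$, then $\Lo = \Taut_n = \LC_n$ for some $n$ with $2
  \le n \le m$.
\end{prop}

\begin{proof}
  Let $\Gamma$ be a prime theory, and call $A$ and $B$ equivalent if $A
  \le B \le A$. By Lemma~\ref{lem:extrema}(2), applied to two-element
  sets, the equivalence classes form a chain. By
  Lemma~\ref{lem:extrema}(1), their number $k = k(\Gamma)$ is at
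  most~$m$. The top class is $\Gamma$ and the bottom class
  contains~$\bot$, so $k \ge 2$. Let $v(A) \in V_k$ be the position of
  the class of~$A$.

  The map $v$ respects the truth functions. Indeed, if $A \le B$, then
  $A \land B$ and $B \land A$ are equivalent to~$A$, $A \lor B$ and $B
  \lor A$ are equivalent to~$B$, and $(A \lif B) \in \Gamma$. If $A
  \not\le B$, then $A \not\le (A \lif B)$ by contraction. So $(A \lif
  B) \le A$, which yields $(A \lif B) \le B$; and $B \le (A \lif B)$
  always holds. Since $v$ is onto, every valuation in $V_k$ is a
  substitution followed by~$v$. As $\Gamma$ contains all substitution
  instances of members of~$\Lo$, we get $\Lo \subseteq \Taut_k$.

  Prime theories exist, by Lemma~\ref{lem:lindenbaum} for $S =
  \{\bot\}$. Let $n$ be the largest value of $k(\Gamma)$. Then $\Lo
  \subseteq \Taut_n$. Conversely, if $A \in \Taut_n$, then for every
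  prime theory~$\Gamma$ we have $A \in \Taut_{k(\Gamma)}$ and so $A \in
  \Gamma$. Hence $A \in \Lo$ by Lemma~\ref{lem:lindenbaum}. This proves
  $\Lo = \Taut_n$.

  Finally, the same argument applied to $\LC_n$ gives $\LC_n = \Taut_j$
  for some $j \le n$. Therefore $\LC_n \subseteq \Taut_n \subseteq
  \Taut_j = \LC_n$.
\end{proof}

\section{Evaluating \et-Terms in a Prime Theory}\label{sec:positive}

We now show that $B_m$ suffices. To see the idea, consider again the
critical formula $P(f(e)) \lif P(e)$, where $e$ is $\eps_x P(x)$. In a
given prime theory, some $P(u)$ is greatest among the formulas $P(s)$
with $s \in T$. Since $f(u)$ is also in~$T$, the theory contains
$P(f(u)) \lif P(u)$. The occurrence of $e$ in its own witness
term~$f(e)$ causes no difficulty, because $u$ has been compared with
all terms in~$T$.

For the general case, suppose $B_m \in \Lo$, and fix a prime
theory~$\Gamma$ of~$\Lo$ and a well-ordering of~$T$.

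\begin{defn}\label{defn:value}
  The \emph{value} of an expression $E$ in $\Gamma$ is the \et-free
  expression $E^*$ given by the following clauses:
  \begin{enumerate}
    \item Variables, constants, and $\bot$ are their own values, and
    $*$ commutes with function symbols, predicate symbols, and
    connectives.
    \item $(\eps_x A(x))^*$ is the first $u \in T$ such that $A(s)^*
    \le A(u)^*$ for all $s \in T$.
    \item $(\tau_x A(x))^*$ is the first $u \in T$ such that $A(u)^*
    \le A(s)^*$ for all $s \in T$.
  \end{enumerate}
\end{defn}

This is a recursion on the number of occurrences of \eps{} and $\tau$
in~$E$, with a subsidiary recursion on the length of~$E$. For if $s \in
T$, then $A(s)$ has one such occurrence fewer than $\eps_x A(x)$ or
$\tau_x A(x)$. The terms $u$ in (2) and~(3) exist by
Lemma~\ref{lem:extrema}(2), applied to $\{A(s)^* : s \in T\}$, and do
not depend on the name of the bound variable. If $E$ is \et-free, then
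$E^* = E$.

As with any semantics, we need a substitution lemma.

\begin{lem}\label{lem:subst}
  $E[t/x]^* = E[t^*/x]^*$ for all expressions~$E$, variables~$x$, and
  terms~$t$.
\end{lem}

\begin{proof}
  By induction on~$E$, in the order used for
  Definition~\ref{defn:value}. If $E$ is~$x$, both sides are~$t^*$. The
  other cases under clause~(1) are immediate. Let $E$ be $\eps_y A$ or
  $\tau_y A$, where we may assume that $y$ is distinct from~$x$ and not
  free in $t$ or~$t^*$. By clauses (2) and~(3), it is enough to show
  that for each $s \in T$,
  \[
    A[t/x][s/y]^* = A[t^*/x][s/y]^*.
  \]
  Given~$s$, take a fresh variable~$z$ and put $A' = A[z/x][s/y]$. The
  equation then reads $A'[t/z]^* = A'[t^*/z]^*$. It holds by induction
  hypothesis, since $A'$ has fewer occurrences of \eps{} and $\tau$
  than~$E$.
\end{proof}

\begin{lem}\label{lem:critical}
  If $C$ is a critical formula, then $C^* \in \Gamma$.
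\end{lem}

\begin{proof}
  Let $C$ be $A(t) \lif A(e)$, where $e$ is $\eps_x A(x)$. By
  Lemma~\ref{lem:subst}, $C^*$ is $A(t^*)^* \lif A(e^*)^*$. This is in
  $\Gamma$ by Definition~\ref{defn:value}(2), with $s = t^*$ and $u =
  e^*$. For a $\tau$-term, reverse the implication and use clause~(3).
\end{proof}

\begin{thm}\label{thm:positive}
  If $B_m \in \Lo$, then $\Lo$ has the extended first \et-theorem.
\end{thm}

\begin{proof}
  Suppose $\Delta \vdash_\Lo D(\vec e)$, where $\Delta$ is a set of
  critical formulas and $D(\vec x)$ is \et-free. Let $\Gamma$ be any
  prime theory, and take values in~$\Gamma$. The value of $D(\vec e)$
  is $D(\vec e^{\,*})$, so $\Delta^* \vdash_\Lo D(\vec e^{\,*})$ by
  Lemma~\ref{lem:basic}(2). By Lemma~\ref{lem:critical}, $\Delta^*
  \subseteq \Gamma$, and hence $D(\vec e^{\,*}) \in \Gamma$. Thus the
  set of all $D(\vec t)$ with $\vec t$ from~$T$ meets every prime
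  theory. By Lemma~\ref{lem:lindenbaum}, a finite disjunction of such
  formulas is provable in~$\Lo$.
\end{proof}

Together with Theorem~\ref{thm:negative} and
Proposition~\ref{prop:goedel}, this completes the proof of
Theorem~\ref{thm:main}.

\section{Herbrand Disjunctions and Elimination Sets}
\label{sec:herbrand}

A feature of Hilbert's method which Baaz and Zach emphasize is that the
propositional steps in a proof have no influence on the Herbrand
disjunction. Our argument has this feature too, if
Lemma~\ref{lem:lindenbaum} is applied to the critical formulas instead
of the end-formula.

\begin{prop}\label{prop:uniform}
  Let $m \ge 2$, let $\Delta$ be a finite set of critical formulas, and
  let $\vec e$ be a tuple of terms. There are tuples $\vec t_1$, \dots,
  $\vec t_k$ from $T$ such that, for every $\Lo$ containing $B_m$ and
  every \et-free $D(\vec x)$, $\Delta \vdash_\Lo D(\vec e)$ implies
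  $\vdash_\Lo \bigvee_{i} D(\vec t_i)$.
\end{prop}

\begin{proof}
  Let $\Lo_0$ be the least intermediate logic containing~$B_m$, and $C$
  the conjunction of~$\Delta$. By Lemma~\ref{lem:critical}, each prime
  theory of $\Lo_0$ contains its own value of~$C$. So by
  Lemma~\ref{lem:lindenbaum} there are prime theories $\Gamma_1$,
  \dots, $\Gamma_k$ with $\vdash_{\Lo_0} \bigvee_i C_i$, where $C_i$ is
  the value of $C$ in~$\Gamma_i$. Let $\vec t_i$ be the value of $\vec
  e$ in~$\Gamma_i$. If $\Delta \vdash_\Lo D(\vec e)$, then $C_i
  \vdash_\Lo D(\vec t_i)$ by Lemma~\ref{lem:basic}(2), and
  Lemma~\ref{lem:basic}(1) gives the result.
\end{proof}

Since $\LC_n$ is decidable by truth tables, a Herbrand disjunction can
be found by search, but our proof gives no explicit bound on its
length. For that one can return to the Hilbert-Bernays procedure. Here
prime theories shorten the step that is specific to G\"odel logics, the
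construction of elimination sets. The iterated terms below are those of
\citet[Lemma~8.3]{BaazZach2022}, but we do not need to divide the
critical formulas into two kinds.

\begin{prop}\label{prop:elim}
  Suppose $B_m \in \Lo$. Let $u$, $s_1(x)$, \dots, $s_r(x)$ be terms
  (in which $x$ need not occur), and let $C(x)$ be either
  \[
    \bigwedge_{j=1}^r (A(s_j(x)) \lif A(x)) \qquad\text{or}\qquad
    \bigwedge_{j=1}^r (A(x) \lif A(s_j(x))).
  \]
  Then $\vdash_\Lo \bigvee_{w \in W} C(w)$, where $W$ consists of the
  terms $s_{j_1}(\dots s_{j_i}(u)\dots)$ with $0 \le i < m$.
\end{prop}

\begin{proof}
  Otherwise, by Lemma~\ref{lem:lindenbaum}, some prime theory contains
  no $C(w)$ with $w \in W$. Put $w_0 = u$. For $i < m$, choose $j$ so
  that the $j$th conjunct of $C(w_i)$ is not in the theory, and put
  $w_{i+1} = s_j(w_i)$. In the first case, $A(w_m) \not\le \dots
  \not\le A(w_0)$; in the second, $A(w_0) \not\le \dots \not\le
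  A(w_m)$. Both contradict Lemma~\ref{lem:extrema}(1).
\end{proof}

\begin{rem}
  Suppose $C(e)$ is the conjunction of the critical formulas for $e$ in
  a proof, with all occurrences of $e$ displayed. Replacing $e$ by each
  $w \in W$ and arguing by cases removes these formulas. So $W$ is a
  complete $e$-elimination set in the sense of
  \citet[Theorem~8.6]{BaazZach2022}, with at most $1 + r + \dots +
  r^{m-1}$ members. For $m = 2$ and $u = e$ it is the set $\{e, s_1(e),
  \dots, s_r(e)\}$ of the classical proof.
\end{rem}

\section{Open Problems}

We close with two questions which the argument does not answer. The
first concerns the length of Herbrand disjunctions. In classical logic
it is bounded hyperexponentially in the number of critical formulas,
and no elementary bound is possible \citep{MoserZach2006}. How does the
optimal bound for $\LC_n$ depend on~$n$?

The second concerns infinite-valued G\"odel logic. Its prime theories
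still order formulas linearly, but greatest and least instances may
fail to exist. \citet[Section~13]{BaazZach2022} ask for weaker
conditions under which critical formulas can be eliminated from a proof
in this logic. Proposition~\ref{prop:uniform} suggests a version of
their question which mentions no elimination procedure: for which
$\Delta$ and $\vec e$ does its conclusion hold over infinite-valued
G\"odel logic, and is this property decidable?

\begin{thebibliography}{99}

\bibitem[Asser(1957)]{Asser1957}
G.~Asser, Theorie der logischen Auswahlfunktionen, \emph{Zeitschrift
f\"ur mathematische Logik und Grundlagen der Mathematik} 3 (1957),
30--68.

\bibitem[Baaz and Gamsakhurdia(2026)]{BaazGamsakhurdia2026}
M.~Baaz and M.~Gamsakhurdia, Proof theory of quantifier shifts: an
overview, arXiv:2610.37887, 2026.

\bibitem[Baaz et~al.(2007)]{BaazPreiningZach2007}
M.~Baaz, N.~Preining, and R.~Zach, First-order G\"odel logics,
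\emph{Annals of Pure and Applied Logic} 147 (2007), 23--47.

\bibitem[Baaz and Zach(2022)]{BaazZach2022}
M.~Baaz and R.~Zach, Epsilon theorems in intermediate logics, \emph{The
Journal of Symbolic Logic} 87 (2022), 682--720; arXiv:1907.04477.

\bibitem[Cintula et~al.(2019)]{CDM2019}
P.~Cintula, D.~Diaconescu, and G.~Metcalfe, Skolemization and Herbrand
theorems for lattice-valued logics, \emph{Theoretical Computer Science}
768 (2019), 54--75.

\bibitem[DeVidi(1995)]{DeVidi1995}
D.~DeVidi, Intuitionistic \eps- and $\tau$-calculi, \emph{Mathematical
Logic Quarterly} 41 (1995), 523--546.

\bibitem[Dunn and Meyer(1971)]{DunnMeyer1971}
J.~M. Dunn and R.~K. Meyer, Algebraic completeness results for
Dummett's LC and its extensions, \emph{Zeitschrift f\"ur mathematische
Logik und Grundlagen der Mathematik} 17 (1971), 225--230.

\bibitem[Hetzl(2023)]{Hetzl2023}
S.~Hetzl, A simplified proof of the epsilon theorems, \emph{The Review
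of Symbolic Logic}, published online 2023.

\bibitem[Hilbert and Bernays(1939)]{HB1939}
D.~Hilbert and P.~Bernays, \emph{Grundlagen der Mathematik}, vol.~2,
Springer, Berlin, 1939.

\bibitem[Horn(1969)]{Horn1969}
A.~Horn, Logic with truth values in a linearly ordered Heyting algebra,
\emph{The Journal of Symbolic Logic} 34 (1969), 395--408.

\bibitem[Hosoi(1966)]{Hosoi1966}
T.~Hosoi, The axiomatization of the intermediate propositional systems
$S_n$ of G\"odel, \emph{Journal of the Faculty of Science, University
of Tokyo, Section~I} 13 (1966), 183--187.

\bibitem[Hosoi(1967)]{Hosoi1967}
T.~Hosoi, On intermediate logics~I, \emph{Journal of the Faculty of
Science, University of Tokyo, Section~I} 14 (1967), 293--312.

\bibitem[Leisenring(1969)]{Leisenring1969}
A.~C. Leisenring, \emph{Mathematical Logic and Hilbert's \eps-Symbol},
Gordon and Breach, New York, 1969.

\bibitem[Moser and Zach(2006)]{MoserZach2006}
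G.~Moser and R.~Zach, The epsilon calculus and Herbrand complexity,
\emph{Studia Logica} 82 (2006), 133--155.

\bibitem[Rasiowa(1956)]{Rasiowa1956}
H.~Rasiowa, On the \eps-theorems, \emph{Fundamenta Mathematicae} 43
(1956), 156--165.

\bibitem[Zach(2017)]{Zach2017}
R.~Zach, Semantics and proof theory of the epsilon calculus,
\emph{Logic and Its Applications (ICLA 2017)}, Springer, Berlin, 2017,
27--47; arXiv:1610.06289.

\end{thebibliography}

\end{document}
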